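# A short proof that graphs of high girth have fractional total chromatic number Δ+1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every graph with maximum degree $\Delta\ge3$ and girth at least $360\Delta^2(\Delta-1)$ has fractional total chromatic number exactly $\Delta+1$. This gives one short proof of both theorems of Kaiser, King and Král', who treated $\Delta=3$ and even $\Delta\ge4$. It also proves their conjecture for odd $\Delta$. The proof uses only elementary probability and convexity.

## 1. Introduction

Graphs are finite and simple. A *total independent set* of a graph $G$ consists of a matching together with an independent set of vertices not covered by that matching. The *fractional total chromatic number* $\chi''_f(G)$ is the least $k$ for which some random total independent set contains each vertex and each edge with probability at least $1/k$. This is the usual definition, with the weights scaled to sum to 1.

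A total independent set contains at most one element of the set formed by a vertex and its incident edges. Hence $\chi''_f(G)\ge\Delta+1$ if $G$ has maximum degree $\Delta$.

**Previous results.** Kilakos and Reed [4] proved that $\chi''_f(G)\le\Delta+2$. Reed conjectured that $\chi''_f(G)\le\Delta+1+\varepsilon$ when the girth is large in terms of $\Delta$ and $\varepsilon$. Kaiser, King and Král' [2] proved that $\chi''_f(G)=\Delta+1$ in two cases:

- $\Delta=3$ and the girth is at least $15\,840$;
- $\Delta\ge4$ is even and the girth is sufficiently large in terms of $\Delta$.

They conjectured the same for odd $\Delta\ge5$. Building on their work, Kardoš, Král' and Sereni [3] proved the bound $\Delta+1+\varepsilon$ for these degrees, but left equality open. I know of no later proof of that conjecture, and of no other proof of the theorems of [2].

**Theorem.** *If $G$ has maximum degree $\Delta\ge3$ and girth at least $360\Delta^2(\Delta-1)$, then $\chi''_f(G)=\Delta+1$.*

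For $\Delta=3$ the required girth is $6480$, so the theorem contains both results of [2] as well as the conjecture. The hypothesis $\Delta\ge3$ is necessary. Total independent sets of the cycle $C_n$ have at most $\lfloor 2n/3\rfloor$ elements, so $\chi''_f(C_n)>3$ unless $3$ divides $n$.

**What is new in the proof.** From [2] we keep the idea of cutting a 2-factor into paths and building a random total independent set along them. Two changes remove most of the work.

1. *Inequalities replace exact symmetry.* By convexity, it is enough to place each edge probability on an arbitrarily prescribed side of $1/(\Delta+1)$. Errors at the ends of the paths can then be repaired greedily and estimated by a union bound. In [2] these errors must be exactly uniform, which takes eight repair rules and Haxell's theorem on strong colourings.
2. *The probabilities along the paths are prescribed in advance.* We process the vertices in a fixed order and bias each coin to produce the required probability. Bernoulli's inequality shows that this is possible. This replaces the random levels, recurrences and differential equations of [2].

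We also need neither Edmonds' nor Petersen's theorem, and there are no separate cases for bridges, small degrees or the parity of $\Delta$.

Two of the devices used are standard. The extreme-point argument in Lemma 2 is the classical one for half-integrality of fractional matchings (see Balinski [1]). Rescaling a coin to obtain a prescribed probability is common in online rounding (see, for example, [5]). Everything we need is proved below.

## 2. Set-up and reduction to inequalities

Fix $G$ as in the theorem and let $V=V(G)$. Put
$$
q=\frac1{\Delta+1},\qquad s=\frac{16}{15}\,q,\qquad \eta=\frac1{80\Delta^2},\qquad L=90\Delta^2,\qquad g=4(\Delta-1)L .
$$
Thus $G$ has girth at least $g$. These constants satisfy
$$
(1-s)^{\Delta-1}\ge 2s, \tag{1}
$$
$$
\frac{1-s}{\Delta}+4\eta\ \le\ q\ \le\ \frac{1-\eta}{\Delta}, \tag{2}
$$
$$
\frac1L+\frac1g\le\eta. \tag{3}
$$
For (1), Bernoulli's inequality gives $(1-s)^{(\Delta-1)/2}\ge1-\frac{\Delta-1}2s=\frac7{15}+s$. Moreover $(\frac7{15}+s)^2-2s=(\frac8{15}-s)^2-\frac1{15}>0$, since $s\le\frac4{15}$. For (2), use $q=\frac{1-q}\Delta$ together with $4\eta\le\frac{q}{15\Delta}$ and $\eta\le q$. Inequality (3) follows from $g\ge8L$.

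Form a graph $H$ by attaching new leaves to $G$ until every vertex of $V$ has degree $\Delta$. This creates no cycles. Call a matching of $H$ *good* if it covers at least one end of every edge of $G$.

**Lemma 1.** *Suppose that for every $N\subseteq E(H)$ there is a random good matching $M$ such that*
$$
\Pr(e\in M)\le q\quad\text{for } e\in N,\qquad\quad \Pr(e\in M)\ge q\quad\text{for } e\in E(H)\setminus N. \tag{4}
$$
*Then $\chi''_f(G)\le\Delta+1$.*

*Proof.* Let $P\subseteq\mathbb R^{E(H)}$ be the convex hull of the incidence vectors of good matchings. Suppose that $(q,\dots,q)\notin P$. By separation, there is a vector $w$ such that $\sum_e w_e(x_e-q)<0$ for all $x\in P$. Apply the hypothesis to $N=\{e:w_e<0\}$ and put $x_e=\Pr(e\in M)$. Then $x\in P$ and every term $w_e(x_e-q)$ is nonnegative, a contradiction.

Hence some random good matching $M$ contains each edge of $H$ with probability exactly $q$. It leaves each vertex of $V$ uncovered with probability $1-\Delta q=q$. Since $M$ is good, the uncovered vertices of $V$ are independent. Together with $M\cap E(G)$, they form a total independent set that contains each vertex and each edge of $G$ with probability $q$. ∎

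## 3. Random short paths

Call a spanning subgraph $F$ of $H$ a *path system* if each of its components is a path with at most $2L$ vertices (possibly just one). A vertex is *inner* if it has degree 2 in $F$.

**Lemma 2.** *There is a random path system $F$ such that*
$$
(1-\eta)\frac2\Delta\ \le\ \Pr(e\in F)\ \le\ \frac2\Delta\qquad\text{for every } e\in E(H),
$$
*and each vertex of $V$ fails to be inner with probability at most $2\eta$.*

*Proof.* The polytope
$$
Q=\Bigl\{z\in[0,1]^{E(H)}:\ \sum_{e\ni v}z_e=2\ \text{ for all } v\in V\Bigr\}
$$
contains the constant vector $2/\Delta$. So we can choose a random extreme point $z$ of $Q$ with $\mathbb E z_e=2/\Delta$ for every $e$.

Let $J=\{e:0<z_e<1\}$, and let $U$ be the set of vertices of $V$ incident with $J$. No nonzero vector $h$ supported on $J$ satisfies $\sum_{e\ni v}h_e=0$ for all $v\in U$, since otherwise $z\pm\varepsilon h\in Q$ for small $\varepsilon>0$. Thus $|J|\le|U|$. Each vertex of $U$ meets at least two edges of $J$, because the sum of $z$ at that vertex is an integer. Therefore
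$$
2|U|\le\sum_{v\in U}\deg_J(v)\le2|J|\le2|U| .
$$
Equality holds throughout, so $J$ is a union of vertex-disjoint cycles. None of them is even, as alternating values $\pm1$ on it would give a forbidden vector $h$. Consecutive values of $z$ on each of these odd cycles sum to 1, so $z_e=\frac12$ for all $e\in J$.

Let $F_0$ consist of the edges with $z_e=1$, together with a uniformly random maximum matching of each cycle of $J$. Each vertex of $U$ meets exactly one edge with $z_e=1$, so $F_0$ has maximum degree at most 2. An edge on a cycle of $J$ of length $m\ge g$ is chosen with probability $\frac12(1-\frac1m)$. Averaging over $z$ gives
$$
\Bigl(1-\frac1g\Bigr)\frac2\Delta\le\Pr(e\in F_0)\le\frac2\Delta .
$$

Number the edges of each path or cycle component of $F_0$ consecutively. Choose a uniformly random residue modulo $L$, and obtain $F$ by deleting all edges whose number has that residue. Every cycle has length at least $g\ge L$, so it loses an edge. Each remaining path consists of at most two runs of consecutively numbered edges, each run having fewer than $L$ edges. So $F$ is a path system.

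Each edge of $F_0$ survives with probability $1-1/L$, and (3) gives the stated bounds on $\Pr(e\in F)$. Finally, for $v\in V$,
$$
\Pr(\deg_F(v)<2)\le\mathbb E\,[2-\deg_F(v)]\le2\eta .\qquad ∎
$$

## 4. A random matching along the paths

**Lemma 3.** *Fix a path system $F$ and numbers $a_e\in[\frac{1-s}2,\frac12]$ for $e\in E(F)$. There is a random matching $M_0\subseteq E(F)$ such that $\Pr(e\in M_0)=a_e$ for every $e\in E(F)$, and the inner vertices not covered by $M_0$ always form an independent set of $H$.*

*Proof.* Ignore the one-vertex components of $F$, and direct each remaining path.

*The order.* We process all vertices of these paths except the last ones, in rounds fixed in advance. Round 0 consists of the first vertices of the paths.

For $2\le i\le 2L-1$, consider the inner vertices in position $i$ on their paths. Each has two neighbours in other positions, so they induce a subgraph of $H$ of maximum degree at most $\Delta-2$. Split them greedily into $\Delta-1$ independent sets, some possibly empty. All these sets, listed in order of increasing $i$, are rounds $1,\dots,R$, where
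$$
R=(2L-2)(\Delta-1)<g/2 .
$$
An *earlier neighbour* of a vertex is a neighbour in $H$ that belongs to an earlier round.

*The rule.* Each processed vertex $v$ is placed in one of three sets $A,B,S$, which we call its *state*. It has its own coin, independent of all other coins. Let $f$ be the edge of $F$ leaving $v$.

If $v$ is a first vertex, its coin places it in $A$ with probability $a_f$, and in $B$ otherwise.

If $v$ is inner, let $e=uv$ be the edge of $F$ entering it. Call $v$ *free* if $u\in B$ and no earlier neighbour of $v$ is in $S$. Then:

- if $u\in A$, place $v$ in $B$;
- if $v$ is free and its coin shows heads, place $v$ in $S$;
- otherwise, place $v$ in $A$.

The probability of heads is a constant $c_v$, chosen below.

Let $M_0$ consist of the edges of $F$ leaving vertices of $A$. No two consecutive vertices of a path are in $A$, so $M_0$ is a matching. The uncovered inner vertices are exactly those in $S$. Two adjacent inner vertices lie in different rounds, and the later one is not free if the earlier one is in $S$. So $S$ is independent.

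*Independence.* We claim that, for any choice of the constants, the states of the earlier neighbours of a vertex $v$ are mutually independent.

For a processed vertex $w$, let $D(w)$ be the set of vertices reachable from $w$ by a path of $H$ along which the round numbers strictly decrease, including $w$ itself. By induction on the round, the state of $w$ is determined by the coins in $D(w)$.

Let $v$ be in round $r$, and let $w,w'$ be distinct earlier neighbours of $v$. The paths defining $D(w)$ and $D(w')$ avoid $v$ and have length at most $r-1$. If these two sets met, $H$ would contain a cycle through $v$ of length at most $2r<g$. So the sets are pairwise disjoint, and the claim follows.

*The coins.* We choose the constants round by round so that every processed vertex $v$, with outgoing edge $f$, satisfies
$$
\Pr(v\in A)=a_f,\qquad \Pr(v\in B)\ge\frac{1-s}2,\qquad \Pr(v\in S)\le s. \tag{5}
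$$
This holds in round 0, because $a_f\le\frac12$.

Let $v$ be inner, with incoming edge $e=uv$, and assume (5) for all earlier rounds. The successor of $v$ is not an earlier neighbour, so $v$ has at most $\Delta-2$ earlier neighbours besides $u$. By independence, (5) and (1),
$$
\Pr(v\text{ is free})\ \ge\ \frac{1-s}2\,(1-s)^{\Delta-2}\ \ge\ s .
$$
Since $0\le1-a_e-a_f\le s$, we may set
$$
c_v=\frac{1-a_e-a_f}{\Pr(v\text{ is free})}\in[0,1].
$$
This number depends on the constants already chosen, but not on the outcome of any coin. Now
$$
\Pr(v\in S)=1-a_e-a_f\le s,\qquad \Pr(v\in B)=\Pr(u\in A)=a_e\ge\frac{1-s}2 ,
$$
and consequently $\Pr(v\in A)=a_f$. This proves (5). In particular, $\Pr(f\in M_0)=a_f$ for every $f\in E(F)$. ∎

## 5. Proof of the theorem

We verify the hypothesis of Lemma 1. Given $N\subseteq E(H)$, put
$$
a_e=\frac{1-s}2\quad\text{for } e\in N,\qquad\quad a_e=\frac12\quad\text{for } e\notin N .
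$$
Choose $F$ by Lemma 2 and then, given $F$, choose $M_0$ by Lemma 3. Thus $\Pr(e\in M_0)=a_e\Pr(e\in F)$ for every $e\in E(H)$. As long as some edge of $G$ has both ends uncovered, add it to the matching. The result is a good matching $M\supseteq M_0$.

By Lemma 3, every added edge has an end that is not inner. Both of its ends lie in $V$, so by Lemma 2 any given edge is added with probability at most $4\eta$. Using (2), we obtain
$$
\Pr(e\in M)\ \le\ \frac{1-s}2\cdot\frac2\Delta+4\eta\ \le\ q\qquad\text{for } e\in N,
$$
$$
\Pr(e\in M)\ \ge\ \frac12\cdot(1-\eta)\frac2\Delta\ \ge\ q\qquad\text{for } e\notin N .
$$
This is (4). Lemma 1 gives $\chi''_f(G)\le\Delta+1$, and the reverse inequality was noted in the introduction. ∎
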